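\documentclass[11pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bfM}{\mathbf M}
\newcommand{\bfr}{\mathbf r}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title[Large deviations in fully coupled averaging]{A short proof of large deviations in fully coupled averaging with hyperbolic fast motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

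\begin{abstract}
We give a short proof of Kifer's large deviations theorem for the system $\dot X=\ve B(X,Y)$, $\dot Y=b(X,Y)$, where for each frozen $X$ the fast flow has a hyperbolic attractor. The dynamics of the coupled system enters through one statement: an exponential functional of the orbit, compensated by the topological pressure at the current slow position, has an integral of size $e^{o(1/\ve)}$. This is proved by induction over time blocks whose lengths do not grow as $\ve\to0$. Both large deviations bounds follow from it. The lower one comes from a single explicit linear feedback, and it needs neither an approximation of the curve nor differentiability of the pressure.
\end{abstract}

\maketitle

\section{Introduction}

When the variables of a system change on two widely separated time scales, one tries to describe the slow ones by averaging out the fast ones. The model studied here is
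\begin{equation}\label{sys}
\frac{dX^\ve(t)}{dt}=\ve B(X^\ve(t),Y^\ve(t)),\qquad
\frac{dY^\ve(t)}{dt}=b(X^\ve(t),Y^\ve(t))
\end{equation}
on $\bbR^d\times\bfM$, where $\bfM$ is a compact Riemannian manifold. We write $\Phi^t_\ve(x,y)=(X^\ve_{x,y}(t),Y^\ve_{x,y}(t))$ for its flow. At $\ve=0$ the slow variable is frozen and $\Phi_0^t(x,y)=(x,F^t_xy)$. If the flows $F^t_x$ are chaotic, then for most $y$ the curve $Z^\ve_{x,y}(t)=X^\ve_{x,y}(t/\ve)$ is close to a solution of the averaged equation. The large deviations problem asks for the volume of the set of $y$ for which it follows some other curve.

For random fast motions that do not depend on the slow one this problem was solved by Freidlin \cite{Fr}, and for hyperbolic ones by Kifer \cite{Ki1}. Fully coupled diffusions were treated by Veretennikov \cite{Ve}. For fully coupled Axiom A flows Kifer obtained an exponential upper bound in \cite{Ki2}, and matching upper and lower bounds in \cite[Theorem 1.2.3]{Ki3}. The latter theorem is our subject. Related discrete time results are due to Bakhtin \cite{Ba} and Dolgopyat \cite{Do}, and De Simoi and Liverani \cite{DL} proved much finer estimates when the fast motion is a $C^4$ expanding map of the circle. We know of no proof for Axiom A flows other than the one in \cite{Ki3}.

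That proof freezes the slow variable on two scales. Moment generating functions on unstable discs are computed over times $(\log(1/\ve))^\lambda$ and glued up to times $\Delta/\ve$. A G\"artner--Ellis theorem with errors converts them into estimates for one increment of the slow motion, and a second gluing gives estimates for polygonal curves. General curves are then reached by measurable selections, truncated Legendre transforms and step function approximations.

We do not estimate increments at all. Instead we let the tilting function depend on the current slow position and subtract the corresponding pressure. The resulting functional has zero growth rate (Proposition \ref{prop:main}), which can be checked on blocks of bounded length. No distortion bounds, H\"older estimates or absolute continuity are needed. The lower bound near a curve $\gamma$ then follows by taking the tilt $-Ae^{-ct}(z-\gamma_t)$ and integrating by parts once. From outside we use only classical facts on the frozen flows, listed in Section \ref{sec:frozen}. The results of \cite{Ki3} on exponentially long times, on difference equations and on Markov fast motions are separate theorems, which we do not reprove.

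Several ingredients have well known ancestors. Conditioning on unstable discs is the method of \cite{Ki2,Ki3} and of standard pairs \cite{Do,DL}. Estimating volumes by separated sets goes back to \cite{BR,Yo}; for a version with narrow cones see \cite{CYZ}. Lemma \ref{lem:leaf} is known in various forms \cite{Cl,PP}. Proposition \ref{prop:main} plays the part of the exponential martingales of stochastic averaging, as in \cite{Pu}, and our deduction of the upper bound from it is the usual one. The quadratic penalty behind the feedback, and the condition \eqref{H} that makes it work, come from the comparison principle for Hamilton--Jacobi equations \cite{CIL}, applied to large deviations in \cite{FK,KS}. Steering towards a guiding curve is also familiar from differential games \cite{KrS}. Here the penalty is inserted directly into the exponential integral, so no theory of such equations is required.

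\section{Main results}\label{sec:results}

A compact invariant set $\Lambda$ of a flow $F^t$ is called a basic hyperbolic attractor if the following hold. The tangent bundle over $\Lambda$ has a continuous invariant splitting $\Gamma^s\oplus\Gamma^0\oplus\Gamma^u$, where $\Gamma^0$ is the line of the flow and $\Gamma^s$, $\Gamma^u$ are contracted exponentially in positive and in negative time, respectively. The flow on $\Lambda$ is transitive and has dense periodic orbits. Finally, $\Lambda$ is the intersection of the forward images of a trapping neighborhood.

\begin{assumption}\label{ass}
The set $\cX\subset\bbR^d$ is open, bounded and connected. Near $\bar\cX\times\bfM$ the field $B$ is $C^1$, the field $b$ is $C^2$, and $|B|\le K$. There are an open set $\cW\subset\bfM$ and $t_0>0$ such that for each $x\in\bar\cX$ we have $F_x^t\bar\cW\subset\cW$ for $t\ge t_0$, and $\Lambda_x=\bigcap_{t>0}F^t_x\cW\subset\cW$ is a basic hyperbolic attractor of $F^t_x$.
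\end{assumption}

For $y\in\Lambda_x$ let $\vf^u_x(y)=\vf^u(x,y)$ be minus the derivative at $t=0$ of the Jacobian of $DF_x^t$ on $\Gamma^u_x(y)$. Let $\cM_x$ be the set of $F^t_x$-invariant probability measures on $\Lambda_x$, and let
\[
P_x(\theta)=\sup_{\nu\in\cM_x}\Big(h_\nu(F^1_x)+\int\theta\,d\nu\Big)
\]
be the topological pressure of a continuous function $\theta$. For $\nu\in\cM_x$ put
\[
I_x(\nu)=-\int\vf^u_x\,d\nu-h_\nu(F^1_x),\qquad \bar B_\nu(x)=\int B(x,y)\,d\nu(y),
\]
and define, with $\inf\emptyset=\infty$,
\begin{align*}
H(x,\beta)&=P_x\big(\vf^u_x+\langle\beta,B(x,\cdot)\rangle\big),\\
L(x,\alpha)&=\inf\{I_x(\nu):\ \nu\in\cM_x,\ \bar B_\nu(x)=\alpha\}.
\end{align*}
Let $C_{0T}$ be the space of continuous curves $[0,T]\to\bar\cX$ with the uniform metric $\bfr_{0T}$. Set
\[
S_{0T}(\gamma)=\int_0^TL(\gamma_t,\dot\gamma_t)\,dt
\]
if $\gamma$ is absolutely continuous, and $S_{0T}(\gamma)=\infty$ otherwise. Put
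\[
\Psi^a_{0T}(x)=\{\gamma\in C_{0T}:\ \gamma_0=x,\ S_{0T}(\gamma)\le a\}.
\]

The averaged field is $\bar B(x)=\bar B_{\mu_x}(x)$, where $\mu_x$ is the SRB measure of $\Lambda_x$, and $\bar Z_x$ denotes the solution of
\begin{equation}\label{av}
\dot{\bar Z}=\bar B(\bar Z),\qquad \bar Z(0)=x.
\end{equation}
As in \cite{Ki3}, the uniqueness of this solution rests on the Lipschitz continuity of $\bar B$, quoted there from \cite{Co}. We make no other use of this fact. Let $\cX_T$ be the set of $x\in\cX$ for which $\bar Z_x$ and all the curves $Z^\ve_{x,y}$, $y\in\bar\cW$, $\ve>0$, remain in $\cX$ on $[0,T]$. Let $m$ be the normalized Riemannian volume on $\bfM$.

\begin{theorem}[Kifer]\label{thm}
Let Assumption \ref{ass} hold and let $x\in\cX_T$. For any $a,\delta,\lambda>0$, any $\gamma\in C_{0T}$ with $\gamma_0=x$, and all sufficiently small $\ve>0$,
\begin{align}
m\{y\in\cW:\ \bfr_{0T}(Z^\ve_{x,y},\gamma)<\delta\}&\ge e^{-(S_{0T}(\gamma)+\lambda)/\ve},\label{lower}\\
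m\{y\in\cW:\ \bfr_{0T}(Z^\ve_{x,y},\Psi^a_{0T}(x))\ge\delta\}&\le e^{-(a-\lambda)/\ve}.\label{upper}
\end{align}
The value $S_{0T}(\gamma)$ is finite if and only if $\gamma$ is absolutely continuous and for almost every $t$ there is $\nu_t\in\cM_{\gamma_t}$ with $\dot\gamma_t=\bar B_{\nu_t}(\gamma_t)$. It is zero if and only if $\gamma=\bar Z_x$. For each $\delta>0$ there is $c(\delta)>0$ such that for all sufficiently small $\ve$,
\begin{equation}\label{conc}
m\{y\in\cW:\ \bfr_{0T}(Z^\ve_{x,y},\bar Z_x)\ge\delta\}\le e^{-c(\delta)/\ve}.
\end{equation}
\end{theorem}

The theorem is deduced in Section \ref{sec:ld} from the following statement, which is proved in Section \ref{sec:dyn}.

\begin{proposition}\label{prop:main}
Let Assumption \ref{ass} hold and let $x\in\cX_T$. For a continuous function $g$ on $[0,T]\times\bar\cX\times\bfM$ put
\[
\psi(t,z,y)=g(t,z,y)-P_z\big(\vf^u_z+g(t,z,\cdot)\big).
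\]
Then
\[
\lim_{\ve\to0}\ve\log\int_\cW\exp\Big(\int_0^{T/\ve}\psi\big(\ve s,\Phi^s_\ve(x,y)\big)\,ds\Big)\,dm(y)=0 .
\]
\end{proposition}

\begin{remark}
We let curves take values in $\bar\cX$, while \cite{Ki3} writes $\cX$. This makes $\Psi^a_{0T}(x)$ compact, a property also used there, and it changes nothing when $\operatorname{dist}(x,\partial\cX)>KT$.

For irregular domains this reading is necessary. Take a transitive Anosov field $b=b(y)$, an embedding $j:\bfM\to\bbR^k$, and a smooth function $\chi$ with SRB mean zero and positive mean for another invariant measure. Let the slow variable $(p,q,w)$ start at $0$, with $B=(\chi(y),Dj\,b(y),|q|^2)$ on a large ball. True slow motions have $w>0$ at positive times, while curves of finite action have $q=w=0$. Let $\cX$ be the ball with the set $\{w=0,\ p\ge c\}$ removed, for a small $c>0$. Then $0\in\cX_T$, and curves of finite action inside $\cX$ have $p<c$. But by \eqref{lower}, applied to the whole ball, $p$ exceeds $2c$ on a set of volume at least $e^{-C/\ve}$. So \eqref{upper} would fail for large $a$ if only curves in $\cX$ were admitted.
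\end{remark}

\section{The frozen flows}\label{sec:frozen}

A set $G$ is $(\rho,t)$-separated for a flow if the orbits of any two of its points are more than $\rho$ apart at some time in $[0,t]$. Write $\theta^0_t(y)=\int_0^t\theta(F^s_xy)\,ds$. We use the following classical facts; see \cite{FH,Wa} for background.

\smallskip\noindent
\textbf{(F1)} \emph{Pressure} \cite{Bo,BR}. The entropy is bounded, affine and upper semicontinuous on $\cM_x$. We have $P_x(\vf^u_x)=0$, and $\mu_x$ is the only zero of $I_x$. Moreover,
\[
P_x(\theta)=\lim_{\rho\to0}\limsup_{t\to\infty}\frac1t\log\sup_G\sum_{y\in G}e^{\theta^0_t(y)},
\]
where $G\subset\Lambda_x$ is $(\rho,t)$-separated. This number is also the pressure of $\theta_1^0$ for the map $F^1_x$ on $\Lambda_x$.

\smallskip\noindent
\textbf{(F2)} \emph{Local product structure} \cite{BR}. For $y\in\Lambda_x$ and small $\rho$, let $W^u_\rho(y)$ be the set of $w$ such that $d(F_x^{-t}w,F_x^{-t}y)$ is at most $\rho$ for $t\ge0$ and tends to zero. It is a neighborhood of $y$ in the unstable manifold of $y$, which has dimension $\dim\Gamma^u_x$ and lies in $\Lambda_x$. There is $\sigma=\sigma(\rho)>0$ such that, whenever $y,z\in\Lambda_x$ and $d(y,z)\le\sigma$, some $w\in W^u_\rho(y)$ is forward asymptotic to the orbit of $z$ and satisfies $d(F^t_xw,F^t_xz)\le\rho$ for all $t\ge0$.

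\smallskip\noindent
\textbf{(F3)} \emph{Structural stability} \cite{LMM,KKPW,Co}. The conditions of Assumption \ref{ass} persist for $x$ near any $x_0$ at which they hold. The splitting is continuous in $(x,y)$ and the hyperbolicity constants are locally uniform. For $x$ near $x_0$ there are a homeomorphism $u_x:\Lambda_{x_0}\to\Lambda_x$ and a continuous function $\tau_x>0$ on $\Lambda_{x_0}$ such that
\[
\frac{d}{dt}\Big|_{t=0}u_x(F^t_{x_0}y)=\tau_x(y)\,b(x,u_xy).
\]
The map $x\mapsto(u_x,\tau_x)$ is $C^1$ in the uniform topology, and so it is locally Lipschitz.

\smallskip\noindent
\textbf{(F4)} \emph{Abramov's formula} \cite{Ab,To}. In the setting of (F3), the map $\mu\mapsto(u_x)_*(\tau_x\mu)/\int\tau_x\,d\mu$ is a bijection between the ergodic measures in $\cM_{x_0}$ and those in $\cM_x$. It divides the entropy by $\int\tau_x\,d\mu$.

\smallskip
By (F3) we can fix a compact connected neighborhood $Q$ of $\bar\cX$ on which the conditions of Assumption \ref{ass} hold. The set $\Lambda=\{(x,y):x\in Q,\ y\in\Lambda_x\}$ is compact, $\vf^u$ is continuous on it, and $n_u=\dim\Gamma^u_x$ is constant.

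\begin{lemma}\label{lem:H}
If $\theta$ is continuous on $\Lambda$, then $P_x(\theta(x,\cdot))$ is continuous in $x$. There are a constant $C_H$ and a bounded function $\omega\ge0$, with $\omega(s)\to0$ as $s\to0$, such that
\begin{equation}\label{H}
|H(x,\beta)-H(x',\beta)|\le C_H|\beta|\,|x-x'|+\omega(|x-x'|)
\end{equation}
for all $x,x'\in Q$ and $\beta\in\bbR^d$.
\end{lemma}

\begin{proof}
By (F3) and (F4), for $x$ near $x_0$,
\[
P_x(\theta(x,\cdot))=\sup_\mu\frac{h_\mu(F^1_{x_0})+\int\tau_x(y)\,\theta(x,u_xy)\,d\mu(y)}{\int\tau_x\,d\mu},
\]
where $\mu\in\cM_{x_0}$ is ergodic. These quotients are equicontinuous in $x$, which gives the first assertion. For $\theta=\vf^u+\langle\beta,B\rangle$ each quotient is the sum of a term that does not involve $\beta$ and the scalar product of $\beta$ with $\int\tau_xB(x,u_xy)\,d\mu/\int\tau_x\,d\mu$. This vector is Lipschitz in $x$, uniformly in $\mu$. Hence \eqref{H} holds locally, and by compactness whenever $|x-x'|$ is small enough. For other pairs use $|H(x,\beta)|\le K|\beta|$ and increase $C_H$.
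\end{proof}

The next lemma says that any piece of an unstable manifold carries the full pressure.

\begin{lemma}\label{lem:leaf}
Let $\theta$ be continuous on $\Lambda_x$ with $P_x(\theta)=0$, and let $V$ be a neighborhood of a point $y\in\Lambda_x$ in its unstable manifold. For each $\eta>0$ there is $\rho>0$ such that, for arbitrarily large $t$, some $(\rho,t)$-separated set $G\subset V$ satisfies $\sum_{w\in G}e^{\theta^0_t(w)}>e^{-\eta t}$.
\end{lemma}

\begin{proof}
Choose $\rho$ so small that $\theta$ changes by at most $\eta/4$ over distances at most $\rho$, and that for arbitrarily large $t$ there is a $(3\rho,t)$-separated set $G'\subset\Lambda_x$ with $\sum_{G'}e^{\theta^0_t}\ge e^{-\eta t/2}$.

By transitivity, there are points arbitrarily near $y$ whose $\omega$-limit set is $\Lambda_x$. By (F2) there is such a point $y'$ in the interior of $V$. For all large $s$ we have $F^s_xV\supset W^u_\rho(F^s_xy')$. Choose such times $s_1,\dots,s_k$ so that the points $F^{s_i}_xy'$ form a $\sigma(\rho)$-net in $\Lambda_x$. By (F2), for each $z\in\Lambda_x$ there are an index $i(z)$ and a point $w(z)\in V$ with
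\[
d\big(F_x^{s+s_{i(z)}}w(z),F^s_xz\big)\le\rho\qquad\text{for all }s\ge0 .
\]
For some $i$, the points of $G'$ with $i(z)=i$ carry at least $1/k$ of the sum over $G'$. The corresponding points $w(z)$ are $(\rho,t+s_i)$-separated, and the sum of $e^{\theta^0_{t+s_i}}$ over them is at least $k^{-1}e^{-s_i\max|\theta|}e^{-3\eta t/4}$. For large $t$ this exceeds $e^{-\eta(t+s_i)}$.
\end{proof}

\section{The coupled flow: proof of Proposition \ref{prop:main}}\label{sec:dyn}

Adjoining a clock to the slow variables, we may assume that $g$ does not depend on $t$. Multiply $B$ by a smooth cutoff that equals $1$ on $\bar\cX$ and is supported in the interior of $Q$. This leaves the orbits in question unchanged and makes $Q\times\bfM$ invariant. Extend $g$ and $\vf^u$ continuously to $Q\times\bfM$ and define $\psi$ there by the same formula. By Lemma \ref{lem:H} the function $\theta=\vf^u+\psi$ is continuous, and
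\begin{equation}\label{zero}
P_x(\theta(x,\cdot))=0\qquad\text{for all }x\in Q.
\end{equation}
Write $\theta_t(v)=\int_0^t\theta(\Phi^s_\ve v)\,ds$, and similarly $\psi_t$ and $\vf^u_t$. As before, a superscript $0$ refers to $\ve=0$. It suffices to show that for each $\eta>0$ there is $C$ such that
\begin{equation}\label{goal}
C^{-1}e^{-4\eta n}\le\int_\cW e^{\psi_n(x,y)}\,dm(y)\le Ce^{4\eta n}
\end{equation}
for all small $\ve$ and all integers $n\ge0$. Below, the threshold for $\ve$ may depend on all constants already chosen. We use repeatedly that $\Phi^t_\ve\to\Phi^t_0$ in $C^1$, uniformly on bounded time intervals.

\subsection*{Cones}
Extend $\Gamma^u$ from $\Lambda$ to a continuous field $E$ of $n_u$-planes tangent to $\bfM$, defined near $\Lambda$. Let $\pi$ be the orthogonal projection onto $E$, and let $\cC(v)$ be the cone $\{\xi:|\xi-\pi\xi|\le\alpha|\pi\xi|\}$ in $T_v(\bbR^d\times\bfM)$.

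Over $\Lambda$, the maps induced by $DF^t_x$ on $T\bfM/E$ have norms at most some $C_0$ for all $t\ge0$. Put $C_1=C_0+2$ and take $\ell\ge t_0$ such that $DF^\ell_x$ expands $E$ by at least $2C_1+2$. A linear change of time makes $\ell=1$. Multiply the norm of $\bbR^d$ by a constant so that $\|\partial_xF^1_x\|\le1$. Then, over $\Lambda$, the map induced by $D\Phi^1_0$ on $T(\bbR^d\times\bfM)/E$ has norm at most $C_1$.

Put $f=f_\ve=\Phi^1_\ve$, and let $R\ge2$ bound $\|D\Phi^t_\ve\|$ for $0\le t,\ve\le1$. If $\alpha\le1/R$, $v\in\Lambda$ and $\xi\in\cC(v)$, then
\[
|\pi Df_0\xi|\ge(2C_1+1)|\pi\xi|,\qquad |Df_0\xi-\pi Df_0\xi|\le C_1\alpha|\pi\xi| .
\]
Thus $Df_0$ halves the aperture of the cone and expands its vectors by a factor greater than $2$.

Fix $\eta>0$. By continuity we can choose a small $\alpha$ and then a compact neighborhood $U$ of $\Lambda$ in $Q\times\bfM$ such that, for small $\ve$ and whenever $v,fv\in U$,
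\begin{gather}
Df\,\cC(v)\subset\cC(fv),\qquad |Df\xi|\ge2|\xi|\quad\text{for }\xi\in\cC(v),\label{cone}\\
\big|\log\operatorname{Jac}(Df|_\Xi)+\vf^u_1(v)\big|\le\eta\quad\text{for each $n_u$-plane }\Xi\subset\cC(v).\label{jac}
\end{gather}
Let $\cK=Q\times\bar\cW$. For small $\ve$ the map $f$ sends a fixed neighborhood of $\cK$ in $Q\times\bfM$ into $\cK$. The compact sets $f_0^k\cK$ decrease to $\Lambda$, so there is $k_0$ with $f^{k_0}\cK\subset U$ for small $\ve$.

\subsection*{Plaques}
A \emph{leaf} is a compact embedded $C^1$ disc $D\subset f^{k_0}\cK$ of dimension $n_u$ that is tangent to the cones. Let $d_D$ and $m_D$ be its interior distance and its volume. (If $n_u=0$, leaves are points of unit volume.) By \eqref{cone}, $f$ maps leaves to leaves, and it multiplies interior distances by a factor between $2$ and $R$. For $w,w'\in D$ put $d_n(w,w')=d_{f^nD}(f^nw,f^nw')$. Then
\begin{equation}\label{back}
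d(\Phi^t_\ve w,\Phi^t_\ve w')\le R\,2^{t-n}d_n(w,w'),\qquad0\le t\le n .
\end{equation}

Leaves are uniformly flat in the following sense. There is $r_0>0$ such that, if $v\in D$ and $d_D(v,\partial D)\ge r_0$, then some $C^1$ embedding $\iota$ of the ball $\{|s|\le r_0/2\}\subset\bbR^{n_u}$ into $D$ satisfies $\iota(0)=v$ and
\begin{equation}\label{chart}
\tfrac12|s-s'|\le d(\iota s,\iota s')\le d_D(\iota s,\iota s')\le2|s-s'| .
\end{equation}
Indeed, in normal coordinates on a small ball about $v$, the metric is nearly Euclidean and all cones make a small angle with $E(v)$. The projection of $D$ to $E(v)$ is therefore a local diffeomorphism there which nearly preserves lengths. Lifting the radii of a ball in $E(v)$ gives a local inverse $\iota$. By \eqref{chart}, an interior ball about $v$ of radius less than $r_0/4$ lies in the image of $\iota$, and $d_D\le4d$ on it.

Fix $r>0$ so small that $Rr<r_0/4$ and that $\theta$ changes by at most $\eta$ over distances at most $Rr$. A \emph{plaque} is a closed interior ball $\Pi$ of radius $r$ in a leaf $D$, centered at a point $v$ with $d_D(v,\partial D)\ge r_0$. It has \emph{age} $k$ if $D$ is the image of a leaf under $f^k$; it then has every smaller age as well. By \eqref{chart}, the volumes of plaques lie between two positive constants. Put
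\[
\cI_n(\Pi)=\int_\Pi e^{\psi_n}\,dm_D .
\]

For $w\in\Pi$ and $N\ge1$ the point $f^Nw$ is at distance at least $2(r_0-r)\ge r_0$ from the boundary of $f^ND$. So it is the center of a plaque $\Pi_N(w)\subset f^ND$. By \eqref{back}, $\theta_N$ differs from $\theta_N(w)$ by at most $\eta N$ on $f^{-N}\Pi_N(w)$. Since $\theta=\vf^u+\psi$, a change of variables and \eqref{jac} give
\begin{equation}\label{change}
e^{-2\eta N}\le\frac{\int_{f^{-N}\Pi_N(w)}e^{\psi_{N+n}}\,dm_D}{e^{\theta_N(w)}\,\cI_n(\Pi_N(w))}\le e^{2\eta N}.
\end{equation}

\begin{lemma}\label{lem:block}
There are $k$ and $N_0$ such that the following holds for all small $\ve$ and each plaque $\Pi$ of age $k$.

{\rm(i)} For some $1\le N\le N_0$ and some finite $G\subset\Pi$, the sets $f^{-N}\Pi_N(w)$, $w\in G$, cover $\Pi$, and $\sum_Ge^{\theta_N}\le e^{2\eta N}$.

{\rm(ii)} For some $1\le N\le N_0$ and some finite $G\subset\Pi$, the sets $f^{-N}\Pi_N(w)$, $w\in G$, are disjoint subsets of $\Pi$, and $\sum_Ge^{\theta_N}\ge e^{-2\eta N}$.
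\end{lemma}

\begin{proof}
(i) Each ergodic measure of $f_0:\cK\to\cK$ is carried by a single set $\{x\}\times\Lambda_x$. By the variational principle, (F1) and \eqref{zero}, the pressure of $\theta^0_1$ for this map is zero. Hence we can fix $N$ such that $\sum_Ge^{\theta^0_N}\le e^{\eta N}$ for every $G\subset\cK$ whose points are pairwise more than $r/8$ apart under some $f_0^j$, $0\le j\le N$.

Let $G$ be a maximal subset of $\Pi$ with pairwise $d_N$-distances greater than $r$. Maximality gives the covering property. For distinct $w,w'\in G$ let $j\le N$ be the first time with $d_j(w,w')>r$. Either $j=0$, and both points lie in $\Pi$, or $d_j(w,w')\le Rr<r_0/4$. In both cases the inequality $d_D\le4d$ gives $d(f^jw,f^jw')>r/4$. As $N$ is fixed, for small $\ve$ we get $d(f_0^jw,f_0^jw')>r/8$, and also $|\theta_N-\theta^0_N|\le\eta N$. This proves (i).

(ii) Suppose that no $k$, $N_0$ and threshold for $\ve$ work. Then there are $\ve_j\to0$ and plaques $\Pi^j$ of age $j$ for $f_{\ve_j}$ for which (ii) fails for every $N\le j$. Let $\iota_j$ be the charts \eqref{chart} at their centers. By the Arzel\`a--Ascoli theorem we may assume that $\iota_j\to\iota$ uniformly. The map $\iota$ is continuous and injective.

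The point $\iota(0)=(x,y)$ lies in every $f_0^k\cK$, so $y\in\Lambda_x$. Passing to the limit in \eqref{back} gives
\[
d\big(\Phi_0^{-t}\iota(s),\Phi_0^{-t}\iota(0)\big)\le2R\,2^{-t}|s|\qquad\text{for all }t\ge0 .
\]
So for small $|s|$ the point $\iota(s)$ has slow coordinate $x$ and lies in the local unstable manifold of $y$. By invariance of domain, $\iota\{|s|\le r/4\}$ contains $\{x\}\times V$ for a neighborhood $V$ of $y$ in that manifold.

Take $\rho$, $t$ and $G\subset V$ from Lemma \ref{lem:leaf}, and write $\{x\}\times G=\{\iota(s_i)\}$ with $|s_i|\le r/4$. Put $N=\lceil t\rceil+k'$, where $k'$ is fixed so that $2^{k'}\rho>2Rr$. If $t$ is chosen large enough, then $\sum_Ge^{\theta^0_N}>e^{-2\eta N}$.

The set $G$ is finite and $N$ is now fixed. Hence for large $j$ the set $G_j=\{\iota_j(s_i)\}$ is $(\rho,t)$-separated for $\Phi_{\ve_j}$ and satisfies $\sum_{G_j}e^{\theta_N}>e^{-2\eta N}$. By \eqref{back} its pairwise $d_N$-distances exceed $2^{k'}\rho/R>2r$, so the plaques $\Pi_N(w)$, $w\in G_j$, are disjoint. Each $w\in G_j$ is within interior distance $r/2$ of the center of $\Pi^j$, and $f^{-N}\Pi_N(w)$ is within $r/2$ of $w$. So these sets lie in $\Pi^j$, and (ii) holds for $\Pi^j$. This is a contradiction once $j\ge N$.
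\end{proof}

\subsection*{End of the proof}
There is $C$ such that for small $\ve$, all plaques $\Pi$ of age $k$ and all $n\ge0$,
\begin{equation}\label{plaque}
C^{-1}e^{-4\eta n}\le\cI_n(\Pi)\le Ce^{4\eta n}.
\end{equation}
For $n\le N_0$ this follows from the bounds on the volumes of plaques. For larger $n$ use induction. The plaques $\Pi_N(w)$ again have age $k$, so \eqref{plaque} holds for $\cI_{n-N}(\Pi_N(w))$. Summing \eqref{change} over the set $G$ of Lemma \ref{lem:block}(i) gives the upper bound for $\cI_n(\Pi)$, and summing over that of (ii) gives the lower bound.

It remains to pass from plaques to $\cW$. Let $y_0\in\bar\cW$. Choose coordinates $(s,s')$ on $\bfM$, centered at $y_0$ and with $s\in\bbR^{n_u}$, such that $Df_0^{k_0+1}$ maps the $s$-plane at $(x,y_0)$ onto $E$. For small $c>0$ and small $\ve$, the map $f^{k_0+1}$ sends each slice $\{x\}\times\{|s|\le2c,\ s'\text{ fixed}\}$, $|s'|\le c$, onto a leaf.

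After a fixed large number of further iterates, the image of the half-slice $\{|s|\le c\}$ is at distance at least $r_0$ from the boundary of its leaf. It then contains a plaque of age $k$, and it is covered by a bounded number of such plaques, uniformly in $s'$ and $\ve$. These initial iterates change volumes and the integrand only by bounded factors. So \eqref{plaque} and Fubini's theorem give \eqref{goal} with the box $\{|s|,|s'|\le c\}$ in place of $\cW$. Finitely many such boxes cover $\bar\cW$, and $\cW$ contains one. This proves \eqref{goal} and Proposition \ref{prop:main}.\qed

\section{Large deviations: proof of Theorem \ref{thm}}\label{sec:ld}

By (F1), the functional $I_x$ is nonnegative, affine and lower semicontinuous on the compact set $\cM_x$. So the infimum defining $L(x,\alpha)$ is attained when it is finite, and $L(x,\cdot)$ is convex and lower semicontinuous. By definition $H(x,\cdot)$ is its Legendre transform, and therefore
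\begin{equation}\label{dual}
L(x,\alpha)=\sup_\beta\big(\langle\beta,\alpha\rangle-H(x,\beta)\big).
\end{equation}
Since $I_x\le\max|\vf^u|$, we obtain the stated criterion for $S_{0T}(\gamma)<\infty$. Since $\mu_x$ is the only zero of $I_x$, we have $L(x,\alpha)=0$ only for $\alpha=\bar B(x)$. Thus $\Psi^0_{0T}(x)$ is the set of solutions of \eqref{av}, that is, $\{\bar Z_x\}$.

Let $\cL\subset C_{0T}$ be the compact set of $K$-Lipschitz curves starting at $x$. It contains all $Z^\ve_{x,y}$, $y\in\cW$, and all curves from $x$ with finite $S_{0T}$. For a continuous $\beta:[0,T]\times\bar\cX\to\bbR^d$ and $\zeta\in\cL$ put
\[
G_\beta(\zeta)=\int_0^T\Big(\langle\beta(t,\zeta_t),\dot\zeta_t\rangle-H\big(\zeta_t,\beta(t,\zeta_t)\big)\Big)\,dt .
\]
Proposition \ref{prop:main} with $g(t,z,y)=\langle\beta(t,z),B(z,y)\rangle$ says that
\begin{equation}\label{mart}
\lim_{\ve\to0}\ve\log\int_\cW e^{G_\beta(Z^\ve_{x,y})/\ve}\,dm(y)=0 .
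\end{equation}

\subsection*{The upper bound}
Here we use only functions $\beta=\beta(t)$. Each such $G_\beta$ is continuous on $\cL$, because uniform convergence in $\cL$ implies weak convergence of the derivatives. Moreover,
\begin{equation}\label{sup}
S_{0T}(\zeta)=\sup_\beta G_\beta(\zeta),\qquad\zeta\in\cL .
\end{equation}
Indeed, $G_\beta\le S_{0T}$ by \eqref{dual}. Conversely, take a dense sequence $\beta_1=0,\beta_2,\dots$ in $\bbR^d$. The nonnegative functions $\max_{i\le n}(\langle\beta_i,\dot\zeta_t\rangle-H(\zeta_t,\beta_i))$ increase to $L(\zeta_t,\dot\zeta_t)$. So \eqref{sup} holds with the supremum over simple functions $\beta(t)$, and each of these is a bounded almost everywhere limit of continuous ones. In particular, $S_{0T}$ is lower semicontinuous on $\cL$.

Let $\cF\subset\cL$ be closed, with $S_{0T}>a$ on $\cF$. By \eqref{sup} and compactness, finitely many sets $\{G_\beta>a\}$ cover $\cF$. Chebyshev's inequality and \eqref{mart} give
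\[
\limsup_{\ve\to0}\ve\log m\{y\in\cW:\ Z^\ve_{x,y}\in\cF\}\le-a .
\]
The choice $\cF=\{\zeta\in\cL:\bfr_{0T}(\zeta,\Psi^a_{0T}(x))\ge\delta\}$ proves \eqref{upper}. On the compact set $\{\zeta\in\cL:\bfr_{0T}(\zeta,\bar Z_x)\ge\delta\}$ the functional $S_{0T}$ is positive and lower semicontinuous, so it exceeds some $2c(\delta)>0$. This proves \eqref{conc}.

\subsection*{The lower bound}
We may assume that $S=S_{0T}(\gamma)$ is finite, so that $\gamma\in\cL$. Take the feedback
\[
\beta(t,z)=-A_t(z-\gamma_t),\qquad A_t=Ae^{-(2C_H+4)t},
\]
where $A$ is so large that
\begin{equation}\label{A}
\omega(s)\le\frac{\lambda}{2T}+A_Ts^2\ \text{ for all }s\ge0,\qquad
\frac{A_T\delta^3}{16K}\ge S+\frac\lambda2+1 .
\end{equation}
Let $\zeta\in\cL$, $e_t=\zeta_t-\gamma_t$ and $\beta_t=-A_te_t$. By \eqref{H} and \eqref{dual}, for almost every $t$,
\begin{align*}
\langle\beta_t,\dot\zeta_t\rangle-H(\zeta_t,\beta_t)
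&\le\langle\beta_t,\dot\zeta_t\rangle-H(\gamma_t,\beta_t)+C_HA_t|e_t|^2+\omega(|e_t|)\\
&\le L(\gamma_t,\dot\gamma_t)-A_t\langle e_t,\dot e_t\rangle+C_HA_t|e_t|^2+\omega(|e_t|).
\end{align*}
Since $e_0=0$, integration by parts gives
\[
\int_0^TA_t\langle e_t,\dot e_t\rangle\,dt=\tfrac12A_T|e_T|^2+(C_H+2)\int_0^TA_t|e_t|^2\,dt .
\]
Together with the first inequality in \eqref{A} this yields
\[
G_\beta(\zeta)\le S+\frac\lambda2-A_T\int_0^T|e_t|^2\,dt .
\]

If $\bfr_{0T}(\zeta,\gamma)\ge\delta$, then $|e_t|\ge\delta/2$ on an interval of length $\delta/(4K)$, because $e$ is $2K$-Lipschitz and $e_0=0$. In that case $G_\beta(\zeta)\le-1$, by the second inequality in \eqref{A}. Hence
\[
\int_\cW e^{G_\beta(Z^\ve_{x,y})/\ve}\,dm(y)\le
e^{(S+\lambda/2)/\ve}\,m\{y\in\cW:\bfr_{0T}(Z^\ve_{x,y},\gamma)<\delta\}+e^{-1/\ve}.
\]
By \eqref{mart}, the left side exceeds $e^{-\lambda/(2\ve)}+e^{-1/\ve}$ for small $\ve$. This proves \eqref{lower} and completes the proof of Theorem \ref{thm}.\qed

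\end{document}
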